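\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\newcommand{\ts}{\theta^*}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Uncertainty inequalities and the split decomposition\\
for a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $Q$-polynomial distance-regular graph with diameter $D\geq 3$.
Terwilliger's theorem on the displacement and split decompositions
states that for $i+j<D$, no nonzero vector in the sum of the first $j+1$
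eigenspaces is supported on a ball of radius $i$. We strengthen this to an
explicit inequality, valid for every such graph and every $\ell^p$ norm.
For the graphs with classical parameters and five further families we find
the optimal inequalities, and we show that the optimum is attained on the
primary module. Examples show that the optimal inequalities do not extend
to all $Q$-polynomial distance-regular graphs.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a distance-regular graph with vertex set $X$ and diameter
$D\geq 3$, and suppose that $E_0,\ldots,E_D$ is a $Q$-polynomial ordering of
its primitive idempotents (the notation is explained in Section 2).
Choose $x\in X$, put $V=\C^X$, and write
\[
P_j=E_0V+\cdots+E_jV,\qquad V_{ij}=(E^*_0V+\cdots+E^*_iV)\cap P_j .
\]
Terwilliger \cite[Theorem 6.2]{ds} proved that the split decomposition,
which is built from the spaces $V_{ij}$, refines the displacement
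decomposition, and that
\begin{equation}\label{eq:van}
V_{ij}=0\qquad\mbox{if }i+j<D.
\end{equation}
Line (\ref{eq:van}) is equivalent to the nonnegativity of the displacement,
which is obtained in \cite{ds} from two inequalities of Caughman \cite{cau}.
The algebraic side of this theorem was developed further in
\cite{it,kim,nuc}. Here we ask how close a vector $v\in P_j$ can come to being
supported on the ball of radius $i$ about $x$.

\medskip\noindent
Fix $1\leq p\leq\infty$, and let $N_l(v)$ be the $p$-th power mean of $|v|$
over the sphere of radius $l$ about $x$. Let $\kappa$ be the ratio of the
largest to the smallest distance between two distinct dual eigenvalues.
For every $\Gamma$, for $i+j<D$, and for $v\in P_j$ we show
\[
N_h(v)\leq (2\kappa)^{3D^2/2}\max_{l>i}N_l(v)\qquad(0\leq h\leq i).
\]
This contains (\ref{eq:van}), and the proof does not use the irreducible
modules of the subconstituent algebra. We then turn to optimal constants.
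Let $\mathcal C$ consist of the graphs with classical parameters, the folded
cubes, folded halved cubes, folded Johnson graphs, polygons and Odd graphs,
each with its usual ordering. This class contains every family of
$Q$-polynomial distance-regular graphs with unbounded diameter that is known
to us; see \cite{dkt,qxgk}. For $\Gamma$ in $\mathcal C$, for $v\in P_j$, and for
$h<l_0<\cdots<l_j$ we show
\[
N_h(v)\leq\sum_{m=0}^j|L_m(\ts_h)|\,N_{l_m}(v),
\]
where the $L_m$ are the Lagrange polynomials for the dual eigenvalues
$\ts_{l_0},\ldots,\ts_{l_j}$. No coefficient can be lowered. The same
inequality holds for any $\Gamma$ with decreasing dual eigenvalues, provided
$h+l_j\leq D$. For $\Gamma$ in $\mathcal C$ and $i+j<D$ we deduce that each
$v\in P_j$ is dominated by a vector of $P_j$ in the primary module: the latter
is at least as large on every sphere inside the ball, and at most as large on
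every sphere outside. So the greatest possible concentration on the ball is
attained on the primary module, and for $1<p<\infty$ only there.
We show that for each $p$ the domination statement fails for some
$Q$-polynomial distance-regular graph. Outside $\mathcal C$ we do not determine
the optimal constants in general; see Section 10.
We close with an application to dual width.

\medskip\noindent
All our inequalities come from one formula, Theorem \ref{thm:avg}, for the
averages of $v$ along geodesics. For $j=1$ this formula is closely related to
the balanced set condition \cite{bal}. For the hypercube it is a form of the
symmetrization of Minsky and Papert \cite{mp}. Its proof uses a description of
the forms that are banded in two bases; the tridiagonal case of that
description is due to Nomura and Terwilliger \cite{nt}. For $p=2$ our
concentration problem is a finite version of the time and band limiting problem
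\cite{sle}, which is linked to Leonard pairs in \cite{gvz}. An asymptotically
sharp uncertainty principle for the hypercube is given in \cite{ps}.

\section{Preliminaries}

In this section we fix notation and list the facts that we need.
Background can be found in \cite{bi,bcn,sub}.

\medskip\noindent
Write $\partial$ for the distance function of $\Gamma$ and
$\Gamma_l(x)=\{y\in X\mid\partial(x,y)=l\}$. We use the customary symbols
$p^h_{ij}$, $c_l$ and $k_l=|\Gamma_l(x)|$ for the intersection numbers and
valencies. The distance matrices are $A_0,\ldots,A_D$, and $A=A_1$.
The eigenvalue of $A$ on $E_nV$ is $\theta_n$. The matrix $E^*_l$ projects $V$
onto the vectors supported on $\Gamma_l(x)$. The matrix $A^*_n$ is diagonal with
$yy$ entry $|X|(E_n)_{xy}$, and $A^*=A^*_1$. The eigenvalue of $A^*$ on $E^*_lV$
is $\ts_l$. The $\theta_n$ are real and distinct, and so are the $\ts_l$.

\medskip\noindent
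The matrix $A_n$ is a polynomial in $A$ with degree $n$ and leading coefficient
$(c_1\cdots c_n)^{-1}$. Likewise $A^*_n$ is a polynomial in $A^*$ with degree $n$.
By \cite[Lemma 3.2]{sub} and the $Q$-polynomial property,
\begin{equation}\label{eq:triple}
E_aA^*_bE_c=0\quad\mbox{if one of $a,b,c$ exceeds the sum of the other two.}
\end{equation}
In particular $A^*P_j\subseteq P_{j+1}$.
By \cite[Theorem 8.1.2]{bcn} there are real numbers $\beta,\gamma$ with
\begin{equation}\label{eq:rec}
\ts_{l-1}-\beta\ts_l+\ts_{l+1}=\gamma\qquad(1\leq l\leq D-1).
\end{equation}
Put $\Pi(s,t)=s^2-\beta st+t^2-\gamma(s+t)-\varrho$, with $\varrho$ chosen so that
$\Pi(\ts_0,\ts_1)=0$. Induction using (\ref{eq:rec}) gives
$\Pi(\ts_{l-1},\ts_l)=0$ for $1\leq l\leq D$. Hence
\begin{equation}\label{eq:conic}
\Pi(\ts_l,t)=(t-\ts_{l-1})(t-\ts_{l+1})\qquad(1\leq l\leq D-1).
\end{equation}

\begin{definition}\label{setup}\rm
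From now on $\Gamma$ is distance-regular with diameter $D\geq3$, and is
$Q$-polynomial for the ordering $E_0,\ldots,E_D$. A vertex $x$ and an exponent
$1\leq p\leq\infty$ are fixed. For $v\in V$ and $0\leq l\leq D$ put
\[
N_l(v)=\Bigl(k_l^{-1}\sum_{z\in\Gamma_l(x)}|v_z|^p\Bigr)^{1/p},
\]
to be read as $\max_{z\in\Gamma_l(x)}|v_z|$ if $p=\infty$.
We call $v$ {\it radial} if it is constant on each $\Gamma_l(x)$.
\end{definition}

\noindent
The radial vectors form the primary module. Those in $P_j$ are the vectors
$\psi(A^*){\bf 1}$, where ${\bf 1}$ is the all ones vector and $\psi$ is a
polynomial of degree at most $j$. Note that
$N_l(\psi(A^*){\bf 1})=|\psi(\ts_l)|$.

\section{Banded forms on the primary module}

In this section we determine the bilinear forms on the primary module that are
banded with respect to both of its natural bases.

\medskip\noindent
For $0\leq r\leq D$ let $\F_r$ be the space of complex functions on
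$\{0,\ldots,D-r\}$. Identify $\F_0$ with the primary module, so that the
indicator function $\delta_l$ of $l$ is the characteristic vector of
$\Gamma_l(x)$. The matrix $A$ acts tridiagonally on the basis
$\delta_0,\ldots,\delta_D$, and is self-adjoint for the bilinear form
$(\xi,\zeta)=\sum_lk_l\xi(l)\zeta(l)$. Put $u_n=A^*_n{\bf 1}$, which is $|X|$
times column $x$ of $E_n$. Then $u_n(l)$ is a polynomial in $\ts_l$ with degree
$n$, and $Au_n=\theta_nu_n$. The $u_n$ are mutually orthogonal and
$(u_n,u_n)>0$.

\begin{definition}\rm
A bilinear form $\Phi$ on $\F_0$ is {\it $h$-banded} if
$\Phi(\delta_a,\delta_l)=0$ for $|a-l|>h$. It is {\it dual $j$-banded} if
$\Phi(u_n,u_{n'})=0$ for $|n-n'|>j$. It has {\it order $r$} if it vanishes
whenever one of its arguments is among $u_0,\ldots,u_{r-1}$.
\end{definition}

\noindent
Define $\nabla_r:\F_0\to\F_r$ by the divided differences
\[
(\nabla_r\xi)(l)=\sum_{a=l}^{l+r}\xi(a)
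\prod_{\substack{l\leq b\leq l+r\\ b\neq a}}(\ts_a-\ts_b)^{-1}.
\]
Observe that $(\nabla_r\delta_a)(l)\neq0$ exactly when $l\leq a\leq l+r$.
So $\nabla_r$ is surjective. It annihilates the polynomials in $\ts_l$ of degree
less than $r$, so its kernel has basis $u_0,\ldots,u_{r-1}$. Also
$\nabla_ru_r$ is a nonzero constant.

\begin{lemma}\label{lem:diag}
Suppose $\Phi$ is $r$-banded and has order $r$. Then there is $\omega\in\F_r$
such that $\Phi(\xi,\zeta)=\sum_l\omega(l)(\nabla_r\xi)(l)(\nabla_r\zeta)(l)$.
\end{lemma}
\begin{proof}
Since $\Phi$ has order $r$, we can write
$\Phi(\xi,\zeta)=\sum_{a,b}\omega(a,b)(\nabla_r\xi)(a)(\nabla_r\zeta)(b)$.
Suppose $\omega(a,b)\neq0$ for some $a<b$, and take $b-a$ maximal.
The sum for $\Phi(\delta_a,\delta_{b+r})$ then has exactly one nonzero term.
This is impossible because $b+r-a>r$. The case $a>b$ is symmetric.
\end{proof}

\noindent
The symmetric form
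$\Omega_r(\xi,\zeta)=((A-\theta_0I)\cdots(A-\theta_{r-1}I)\xi,\zeta)$ is
$r$-banded and has order $r$. Let $\omega_r$ be the corresponding function from
Lemma \ref{lem:diag}. For $r\leq n,n'\leq D$,
\begin{equation}\label{eq:orth}
\sum_l\omega_r(l)(\nabla_ru_n)(l)(\nabla_ru_{n'})(l)=\Omega_r(u_n,u_{n'})
\quad\mbox{is nonzero if and only if }n=n'.
\end{equation}

\begin{definition}\rm
For $m\geq0$ let $S_{r,m}\subseteq\F_r$ consist of the functions
$l\mapsto\sigma(\ts_l,\ldots,\ts_{l+r})$, where $\sigma$ is a symmetric
polynomial of total degree at most $m$.
\end{definition}

\begin{lemma}\label{lem:S}
The functions $\nabla_ru_n$ with $r\leq n\leq\min(r+m,D)$ form a basis for
$S_{r,m}$.
\end{lemma}
\begin{proof}
These functions are linearly independent. They lie in $S_{r,m}$, because the
$r$th divided difference of $s^n$ is the complete symmetric polynomial of degree
$n-r$ in the nodes. If $r+m\geq D$ they span $\F_r$. It remains to prove
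$\dim S_{r,m}\leq m+1$, which is clear for $r=0$. The recurrence
(\ref{eq:rec}) reads the same in both directions, and we use it to express
$\ts_l,\ldots,\ts_{l+r}$ as affine functions of the middle terms.

Suppose $r$ is odd, and call the two middle terms $s,t$. Then $\sigma$ becomes a
symmetric polynomial in $s,t$ of degree at most $m$, independent of $l$.
The relation $\Pi(s,t)=0$ expresses $(s+t)^2$ as a linear combination of $1$,
$s+t$, $st$. So $S_{r,m}$ is spanned by the monomials $(st)^a$ and
$(s+t)(st)^a$ of degree at most $m$. There are $m+1$ of these.

Suppose $r\geq2$ is even, and call the three middle terms $t,s,t'$. Then $\sigma$
becomes a polynomial in $s,t,t'$ of degree at most $m$, symmetric in $t,t'$.
By (\ref{eq:conic}) we have $t+t'=\beta s+\gamma$ and
$tt'=s^2-\gamma s-\varrho$. So $S_{r,m}$ is spanned by $1,s,\ldots,s^m$.
\end{proof}

\noindent
For $g\in\F_r$ define
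\[
\Omega^g_r(\xi,\zeta)=\sum_l\omega_r(l)g(l)(\nabla_r\xi)(l)(\nabla_r\zeta)(l),
\qquad
\Psi^g_r(\xi,\zeta)=\Omega^g_r((A-\theta_rI)\xi,\zeta).
\]
Both forms have order $r$. The first is $r$-banded and the second is
$(r+1)$-banded.

\begin{lemma}\label{lem:db}
If $g\in S_{r,j}$ then $\Omega^g_r$ and $\Psi^g_r$ are dual $j$-banded.
\end{lemma}
\begin{proof}
Let $n\geq r$ and $n'>n+j$. The product $g\,\nabla_ru_n$ lies in $S_{r,n-r+j}$.
By Lemma \ref{lem:S} it is a combination of the $\nabla_ru_a$ with $a<n'$, so
$\Omega^g_r(u_n,u_{n'})=0$ by (\ref{eq:orth}). As $\Omega^g_r$ is symmetric with
order $r$, it is dual $j$-banded. So is $\Psi^g_r$, since the $u_n$ are
eigenvectors of $A$.
\end{proof}

\begin{theorem}\label{thm:band}
Let $0\leq h,j\leq D$, and suppose $\Phi$ is $h$-banded and dual $j$-banded.
Then there are $g_r,f_r\in S_{r,j}$ such that
\[
\Phi=\sum_{r=0}^h\Omega_r^{g_r}+\sum_{r=0}^{h-1}\Psi_r^{f_r}.
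\]
\end{theorem}
\begin{proof}
Every form has order $0$. Assume $\Phi$ has order $r\leq h$, and let $\epsilon$
be the constant $\nabla_ru_r$. For $g=\sum_n\alpha_n\nabla_ru_n\in S_{r,j}$ and
$r\leq n\leq\min(r+j,D)$, line (\ref{eq:orth}) gives
\[
\Omega^g_r(u_r,u_n)=\epsilon\alpha_n\Omega_r(u_n,u_n),\qquad
\Psi^g_r(u_n,u_r)=(\theta_n-\theta_r)\epsilon\alpha_n\Omega_r(u_n,u_n).
\]
For all other $n$, each of the forms $\Phi,\Omega^g_r,\Psi^g_r$ vanishes at
$(u_r,u_n)$ and at $(u_n,u_r)$. So we can choose $g_r\in S_{r,j}$ such that
$\Phi'=\Phi-\Omega_r^{g_r}$ satisfies $\Phi'(u_r,\cdot)=0$.

If $r<h$, choose $f_r\in S_{r,j}$ such that $\Phi'-\Psi_r^{f_r}$ vanishes at
$(u_n,u_r)$ for all $n>r$. Since $\Psi_r^{f_r}(u_r,\cdot)=0$, this form has order
$r+1$. It is still $h$-banded and dual $j$-banded, and we repeat the argument
with it.

If $r=h$, apply Lemma \ref{lem:diag} to $\Phi'$. As $\Phi'(u_h,\cdot)=0$ and
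$\nabla_h$ is surjective, the function $\omega$ is zero. Thus $\Phi'=0$.
\end{proof}

\section{Averages along geodesics}

In this section we apply Theorem \ref{thm:band} to an arbitrary vector in $P_j$.

\begin{definition}\rm
Let $v\in V$ and $y\in\Gamma_h(x)$. Whenever $l$ and $l\pm h$ both lie in
$\{0,\ldots,D\}$, let $v^\pm_l(y)$ be the mean of $v$ over the nonempty set
$\Gamma_l(x)\cap\Gamma_{l\pm h}(y)$. Note that $v^-_h(y)=v_y$.
\end{definition}

\begin{lemma}\label{lem:contr}
In the setting of Definition \ref{setup}, suppose
$v_y=\sum_{l,\pm}\alpha_l^\pm v^\pm_l(y)$ for all $y\in\Gamma_h(x)$, with
coefficients independent of $y$. Then
$N_h(v)\leq\sum_{l,\pm}|\alpha^\pm_l|N_l(v)$.
\end{lemma}
\begin{proof}
The pairs at distance $l\pm h$ form a biregular bipartite graph between
$\Gamma_h(x)$ and $\Gamma_l(x)$. By convexity, the $p$-th power mean of
$|v_l^\pm|$ over $\Gamma_h(x)$ is therefore at most $N_l(v)$. Now use
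Minkowski's inequality.
\end{proof}

\begin{theorem}\label{thm:avg}
In the setting of Definition \ref{setup}, let $v\in P_j$ and $y\in\Gamma_h(x)$.
There is a polynomial $\phi$ of total degree at most $j$ such that, for both
signs and all admissible $l$,
\[
v^\pm_l(y)=\phi(\ts_l,\ts_{l\pm1},\ldots,\ts_{l\pm h}).
\]
\end{theorem}
\begin{proof}
Define $\Phi(\xi,\zeta)=\sum_{z\in X}\xi(\partial(y,z))\,\zeta(\partial(x,z))\,v_z$.
This form is $h$-banded by the triangle inequality. We have
$\Phi(u_n,u_{n'})=|X|(E_nA^*_{n'}v)_y$, so it is dual $j$-banded by
(\ref{eq:triple}). Expand $\Phi$ as in Theorem \ref{thm:band}, and put
$a=l\pm h$. Only $\Omega_h^{g_h}$ and $\Psi_{h-1}^{f_{h-1}}$ contribute to
$\Phi(\delta_a,\delta_l)$, the second being absent if $h=0$.

The sum defining $\Omega_h^{g_h}(\delta_a,\delta_l)$ has only one term that can
be nonzero, so
\[
\Omega_h^{g_h}(\delta_a,\delta_l)=g_h(\min(a,l))\,\Omega_h(\delta_a,\delta_l).
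\]
Put $a'=l\pm(h-1)$. In $\Psi_{h-1}^{f_{h-1}}(\delta_a,\delta_l)$ only the
$\delta_{a'}$-component of $(A-\theta_{h-1}I)\delta_a$ matters, and again there
is a single term. Since $\Psi^1_{h-1}=\Omega_h$,
\[
\Psi_{h-1}^{f_{h-1}}(\delta_a,\delta_l)
=f_{h-1}(\min(a',l))\,\Omega_h(\delta_a,\delta_l).
\]
Comparing leading coefficients, we find
$\Omega_h(\delta_a,\delta_l)=c_1\cdots c_h(A_h\delta_a,\delta_l)
=c_1\cdots c_hk_hp^h_{al}$. Also $\Phi(\delta_a,\delta_l)=p^h_{al}v^\pm_l(y)$.
Let $\sigma,\sigma'$ be symmetric polynomials of degree at most $j$ that
represent $g_h,f_{h-1}$. Then
\[
v^\pm_l(y)=c_1\cdots c_hk_h\bigl(\sigma(\ts_l,\ldots,\ts_{l\pm h})
+\sigma'(\ts_l,\ldots,\ts_{l\pm(h-1)})\bigr),
\]
as required.
\end{proof}

\begin{corollary}\label{cor:two}
Let $v\in P_j$ and $y\in\Gamma_h(x)$, and let $e,e'\in\{0,\ldots,h\}$ satisfy
$|e-e'|=1$. There are polynomials $\phi_0,\phi_1$ in one variable, with degrees
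at most $j$ and $j-1$, such that for both signs and all admissible $l$,
\[
v^\pm_l(y)=\phi_0(\ts_{l\pm e})+\ts_{l\pm e'}\,\phi_1(\ts_{l\pm e}).
\]
\end{corollary}
\begin{proof}
By (\ref{eq:rec}), each argument of $\phi$ is an affine function of
$s=\ts_{l\pm e}$ and $t=\ts_{l\pm e'}$. This function depends neither on $l$ nor
on the sign. Substitute, and then eliminate $t^2$ using $\Pi(s,t)=0$.
The total degree does not increase.
\end{proof}

\section{An inequality for every $Q$-polynomial graph}

In this section we obtain a quantitative form of (\ref{eq:van}).
Let $\mu$ and $\kappa\mu$ be the least and the greatest value of
$|\ts_a-\ts_b|$ for $a\neq b$. By the {\it weight} of a linear combination we
mean the sum of the absolute values of its coefficients. If $\psi$ has degree at
most $n$, then Lagrange interpolation expresses its value at any dual eigenvalue
in terms of its values at any $n+1$ dual eigenvalues, with weight at most
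$(n+1)\kappa^n\leq(2\kappa)^n$.

\begin{lemma}\label{lem:step}
In the setting of Definition \ref{setup}, let $h+n=D-1$ with $h,n\geq0$, and let
$v\in P_n$. Then $N_h(v)\leq2(2\kappa)^{2n}\max_{l\neq h}N_l(v)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:contr} it suffices to write $v_y$, for $y\in\Gamma_h(x)$, as a
combination of the $v^\pm_l(y)$ with $l\neq h$, where the weight is at most
$2(2\kappa)^{2n}$ and the coefficients do not depend on $y$. If $h=0$, then
$v^-_l(x)$ is a polynomial of degree at most $n$ in $\ts_l$, and we interpolate at
$l=1,\ldots,D$.

Let $h\geq1$. Apply Corollary \ref{cor:two} with $e=\lceil h/2\rceil$ and
$e'=e-1$. For $h<l\leq D$ we have $0\leq l-2e\leq D-h$, and
\[
v^-_l(y)-v^+_{l-2e}(y)=(\ts_{l-e+1}-\ts_{l-e-1})\,\phi_1(\ts_{l-e}).
\]
Of these $n+1$ values of $l$, at least $n$ satisfy $l-2e\neq h$. Interpolate
$\phi_1$ at $n$ of them. This expresses the value of $\phi_1$ at any dual
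eigenvalue as a combination of the permitted averages, with weight at most
$2(2\kappa)^{n-1}/\mu$. (If $n=0$ then $\phi_1=0$.)

The polynomial $\psi=\phi_0+\ts_{h-e+1}\phi_1$ has degree at most $n$, and
$\psi(\ts_{h-e})=v^-_h(y)=v_y$. For $h<l\leq D$,
\[
\psi(\ts_{l-e})=v^-_l(y)+(\ts_{h-e+1}-\ts_{l-e+1})\,\phi_1(\ts_{l-e}),
\]
which has weight at most $1+(2\kappa)^n$. Interpolating $\psi$ at these $n+1$
points expresses $v_y$ with weight at most
$(2\kappa)^n(1+(2\kappa)^n)\leq2(2\kappa)^{2n}$. All the coefficients depend only
on the dual eigenvalues.
\end{proof}

\begin{theorem}\label{thm:gen}
In the setting of Definition \ref{setup}, let $i,j\geq0$ with $i+j<D$.
Then for all $v\in P_j$,
\[
N_h(v)\leq(2\kappa)^{3D^2/2}\max_{l>i}N_l(v)\qquad(0\leq h\leq i).
\]
\end{theorem}
\begin{proof}
For $0\leq h\leq i+1$ let $M_h$ be the maximum of $N_l(v)$ over all $l$ with $l<h$
or $l>i$. Fix $h\leq i$, put $n=D-h-1$, and define
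\[
w=\prod_{h<l\leq i}\frac{A^*-\ts_lI}{\ts_h-\ts_l}\;v .
\]
Then $w\in P_n$, since $j+i-h\leq n$. We have $N_h(w)=N_h(v)$, and $N_l(w)=0$ for
$h<l\leq i$. For the other $l$ we have $N_l(w)\leq\kappa^nN_l(v)$.
Lemma \ref{lem:step} applied to $w$ gives $M_{h+1}\leq(2\kappa)^{3n+1}M_h$.
The result follows because $\sum_{n=0}^{D-1}(3n+1)\leq3D^2/2$.
\end{proof}

\begin{remark}\rm
For $v\in V_{ij}$ the right side in Theorem \ref{thm:gen} is zero, so we recover
(\ref{eq:van}). An irreducible module of the subconstituent algebra with endpoint
$\rho$, dual endpoint $\tau$ and diameter $d$ meets $V_{\rho,\tau+d}$
nontrivially. So we also recover that its displacement $\rho+\tau+d-D$ is
nonnegative. There is no such inequality for $i<D\leq i+j$, since then
$\prod_{l>i}(A^*-\ts_lI){\bf 1}$ is a nonzero vector in $V_{ij}$.
\end{remark}

\section{The sharp inequality}

In this section we obtain optimal coefficients. Given
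$0\leq h<l_0<\cdots<l_j\leq D$, put
\[
L_m(s)=\prod_{m'\neq m}\frac{s-\ts_{l_{m'}}}{\ts_{l_m}-\ts_{l_{m'}}}
\qquad(0\leq m\leq j).
\]
We consider the inequality
\begin{equation}\label{eq:sharp}
N_h(v)\leq\sum_{m=0}^j|L_m(\ts_h)|\,N_{l_m}(v)\qquad(v\in P_j).
\end{equation}
For any prescribed values of the $N_{l_m}(v)$, equality holds for some radial
$v=\psi(A^*){\bf 1}$: give $\psi(\ts_{l_m})$ the sign of $L_m(\ts_h)$. So
(\ref{eq:sharp}) cannot be improved when it is true.

\begin{definition}\label{def:C}\rm
The class $\mathcal C$ consists of the following graphs and orderings; see
\cite[Chapters 6, 8, 9]{bcn}.
\begin{enumerate}
\item[(a)] The graphs with classical parameters $(D,b,\alpha,\beta')$, ordered as
in \cite[Corollary 8.4.2]{bcn}. Here
$\ts_{l-1}-\ts_l=b(\ts_l-\ts_{l+1})$ for $1\leq l\leq D-1$, and $b$ is an integer
other than $0,-1$ \cite[Proposition 6.2.1]{bcn}.
\item[(b)] The folded graphs of $H(n,2)$, $\frac12H(2n,2)$ and $J(2n,n)$. Here
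$E_aV$ lifts to eigenspace $2a$ of the cover, and $\ts_l$ is affine in $(n-2l)^2$.
\item[(c)] The $n$-gons, with $\theta_a=2\cos(2\pi a/n)$.
\item[(d)] The Odd graphs, with the ordering of the Johnson graph $J(2D+1,D)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:line}
Suppose $\ts_0>\cdots>\ts_D$ and $1\leq h<n\leq D-1$. There is an affine
function $\lambda$ such that $\lambda(\ts_h)=\ts_{h-1}$ and
$\ts_{l+1}\leq\lambda(\ts_l)\leq\ts_{l-1}$ for $h<l\leq n$.
\end{lemma}
\begin{proof}
Among the affine functions that satisfy $\lambda(\ts_h)=\ts_{h-1}$ and the upper
bounds, take the one with least slope. Then $\lambda(\ts_a)=\ts_{a-1}$ for some
$h<a\leq n$. The function $\lambda(s)-s$ is positive at $\ts_h$ and $\ts_a$, hence
between them. This gives the lower bounds for $l\leq a$.

Suppose $a<n$, and put $d_m=\ts_{m-1}-\ts_m>0$. By (\ref{eq:rec}) we have
$d_m+d_{m+2}=\beta d_{m+1}$. So the slope
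$(d_h+\cdots+d_{a-1})/(d_{h+1}+\cdots+d_a)$ of $\lambda$ is less than $\beta$, and
\[
\lambda(\ts_{a+1})>\ts_{a-1}-\beta d_{a+1}=\ts_a-d_{a+2}>\ts_{a+2}.
\]
The polynomial $\Pi(s,\lambda(s))$ has degree at most two. By (\ref{eq:conic}) it
vanishes at $\ts_h$ and $\ts_a$, and is nonpositive at $\ts_{a+1}$. It is
therefore nonpositive for all $s<\ts_a$. Now (\ref{eq:conic}) gives the lower
bounds for $l>a$.
\end{proof}

\begin{theorem}\label{thm:sharp}
In the setting of Definition \ref{setup}, let $0\leq h<l_0<\cdots<l_j\leq D$.
The inequality (\ref{eq:sharp}) holds under either of the following assumptions.
\begin{enumerate}
\item[\rm(i)] $\ts_0>\cdots>\ts_D$ and $h+l_j\leq D$.
\item[\rm(ii)] $\Gamma$ is in $\mathcal C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $h=0$ interpolate the polynomial of Theorem \ref{thm:avg} and use
Lemma \ref{lem:contr}. Let $h\geq1$ and $y\in\Gamma_h(x)$. Take $\phi_0,\phi_1$
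from Corollary \ref{cor:two} with $e=0$, $e'=1$, and take $\lambda$ from
Lemma \ref{lem:line} with $n=l_j$. The polynomial $\psi=\phi_0+\lambda\phi_1$ has
degree at most $j$, and $\psi(\ts_h)=v_y$. For $h<l\leq l_j$ both $v^-_l(y)$ and
$v^+_l(y)$ are defined, and $\psi(\ts_l)$ is a convex combination of them with
coefficients independent of $y$. Apply Lemma \ref{lem:contr} to
$v_y=\sum_mL_m(\ts_h)\psi(\ts_{l_m})$.

\smallskip\noindent
(ii) We go through the cases of Definition \ref{def:C}.

(a) Here $\ts_{l-1}-b\ts_l$ does not depend on $l$. So each argument of $\phi$ in
Theorem \ref{thm:avg} is an affine function of $\ts_l$, and $v^-_l(y)$ is a
polynomial of degree at most $j$ in $\ts_l$ for $h\leq l\leq D$. Thus
\begin{equation}\label{eq:recon}
v_y=\sum_{m=0}^jL_m(\ts_h)\,v^-_{l_m}(y)\qquad(y\in\Gamma_h(x)),
\end{equation}
and Lemma \ref{lem:contr} applies.

(b) The cover has diameter $n$, and falls under (a) with $b=1$. Lift $v$ to a
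vector in the space $P_{2j}$ of the cover. Its power means on the spheres of
radius $l$ and $n-l$ both equal $N_l(v)$. Apply (a) with the $2j+1$ radii
\begin{equation}\label{eq:nodes}
l_0<\cdots<l_j<n-l_{j-1}<\cdots<n-l_0,
\end{equation}
and call the corresponding Lagrange coefficients $K_0,\ldots,K_{2j}$. They
alternate in sign, so $K_m$ and $K_{2j-m}$ have the same sign. Interpolating the
polynomials of degree at most $j$ in $(n-2l)^2$ shows that
$K_m+K_{2j-m}=L_m(\ts_h)$ for $m<j$, and $K_j=L_j(\ts_h)$. This gives
(\ref{eq:sharp}).

(c) Take $X=\Z/n\Z$ and $x=0$, so that $P_j$ consists of the trigonometric
polynomials of degree at most $j$. Call the integers in (\ref{eq:nodes})
$n_0,\ldots,n_{2j}$. Trigonometric interpolation gives
\[
v_{\pm h}=\sum_{m=0}^{2j}K_m\,v_{\pm n_m},\qquad
K_m=\prod_{m'\neq m}\frac{\sin(\pi(h-n_{m'})/n)}{\sin(\pi(n_m-n_{m'})/n)} .
\]
The $K_m$ alternate in sign. Apply Minkowski's inequality to the pair of signs
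$\pm$, and finish as in (b) using the polynomials in $\cos(2\pi l/n)$.

(d) The vertices are the $D$-subsets of a $(2D+1)$-set. The space $P_j$ is
spanned by the indicator functions of the conditions $S\subseteq z$ with
$|S|\leq j$. We have $\Gamma_l(x)=\{z:|x\setminus z|=r_l\}$, where
$r_0,r_1,r_2,r_3,\ldots$ is the sequence $0,D,1,D-1,\ldots$, and $\ts_l$ is
affine in $r_l$. If $h$ is even then $r_l>r_h$ for all $l>h$, and
(\ref{eq:sharp}) is case (a) for $J(2D+1,D)$.

If $h$ is odd then $r_l<r_h$ for all $l>h$. Let $y\in\Gamma_h(x)$ and
$0\leq r\leq r_h$. Form $z$ from $x$ by exchanging $r$ random elements of
$x\setminus y$ for $r$ random elements of $y\setminus x$. The probability that
$S\subseteq z$ is zero if $S\not\subseteq x\cup y$. Otherwise it is a constant
times $\binom{r_h-r}{a}\binom{r}{a'}$, where $a=|S\setminus y|$ and
$a'=|S\setminus x|$. So the mean of $v_z$ is a polynomial in $r$ of degree at most
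$j$, which equals $v_y$ at $r=r_h$. Interpolate at $r_{l_0},\ldots,r_{l_j}$.
The relation between $y$ and $z$ is biregular, so the proof of
Lemma \ref{lem:contr} applies.
\end{proof}

\begin{remark}\rm
In case (a) with $l_m=h+m+1$, the $q$-binomial theorem gives
$L_m(\ts_h)=(-1)^mb^{m(m+1)/2}\genfrac{[}{]}{0pt}{1}{j+1}{m+1}_b$.
These coefficients depend only on $b$ and $j$.
\end{remark}

\section{The most concentrated vectors}

In this section we use Theorem \ref{thm:sharp} to compare $P_j$ with the primary
module. The method is the classical alternation argument of Chebyshev.

\begin{theorem}\label{thm:dom}
In the setting of Definition \ref{setup}, assume $\Gamma$ is in $\mathcal C$.
Let $i,j\geq0$ with $i+j<D$. For every $v\in P_j$ there is a radial $w\in P_j$
such that
\[
N_h(w)\geq N_h(v)\quad(0\leq h\leq i),\qquad
N_l(w)\leq N_l(v)\quad(i<l\leq D).
\]
\end{theorem}
\begin{proof}
The real polynomials $\psi$ of degree at most $j$ with $|\psi(\ts_l)|\leq N_l(v)$
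for all $l>i$ form a compact set, since $D-i\geq j+1$. Choose one that maximizes
$\psi(\ts_0)$, and put $w=\psi(A^*){\bf 1}$. By linear programming duality,
$\psi(\ts_0)$ is the minimum of $\sum_{l>i}|\alpha_l|N_l(v)$ over all real
$\alpha_l$ such that $\chi(\ts_0)=\sum_{l>i}\alpha_l\chi(\ts_l)$ for every
polynomial $\chi$ of degree at most $j$. The minimum is attained at a basic
solution, which has at most $j+1$ nonzero entries. So there are
$i<l_0<\cdots<l_j$ with
\begin{equation}\label{eq:dual}
\psi(\ts_0)=\sum_m|L_m(\ts_0)|\,N_{l_m}(v).
\end{equation}
Comparing this with the Lagrange formula, we see that $\psi(\ts_{l_m})$ is
$N_{l_m}(v)$ times the sign of $L_m(\ts_0)$.

For $\Gamma$ in $\mathcal C$, no $\ts_h$ lies in the convex hull of
$\ts_{h+1},\ldots,\ts_D$. Indeed, the sequence $\ts_l$ is monotone, except in two
cases. In case (a) with $b\leq-2$ it is affine in $b^{-l}$, and in case (d) it is
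affine in $r_l$; in both the claim is clear. So for $h\leq i$ the sign of
$L_m(\ts_h)/L_m(\ts_0)$ does not depend on $m$. By Theorem \ref{thm:sharp},
\[
N_h(w)=\Bigl|\sum_mL_m(\ts_h)\psi(\ts_{l_m})\Bigr|
=\sum_m|L_m(\ts_h)|\,N_{l_m}(v)\geq N_h(v).
\]
The inequalities for $l>i$ hold by construction.
\end{proof}

\begin{corollary}\label{cor:conc}
Assume $\Gamma$ is in $\mathcal C$, $i+j<D$ and $p<\infty$. On the nonzero vectors
of $P_j$, the ratio
\begin{equation}\label{eq:ratio}
\sum_{\partial(x,y)\leq i}|v_y|^p\Big/\sum_{y\in X}|v_y|^p
\end{equation}
attains its maximum at a radial vector. If $p>1$ then every maximizer is radial.
If $p=2$ then the maximum is the largest eigenvalue of the matrix $G$ with entries
\[
G_{ab}=\frac{\sum_{h\leq i}k_hu_a(h)u_b(h)}{\sqrt{(u_a,u_a)(u_b,u_b)}}
\qquad(0\leq a,b\leq j).
\]
\end{corollary}
\begin{proof}
Let $v$ be a maximizer, scaled so that $v_x\geq0$. Take $\psi,w$ from the proof of
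Theorem \ref{thm:dom}. The maximum is positive, so $w\neq0$ and $w$ is also a
maximizer. Since $\psi$ cannot vanish at all $\ts_l$ with $l>i$, a strict
inequality in Theorem \ref{thm:dom} would make the ratio for $w$ larger than that
for $v$. Hence $|\psi(\ts_l)|=N_l(v)$ for all $l$.

By Theorem \ref{thm:avg} with $h=0$, the mean of $v$ over $\Gamma_l(x)$ is
$\phi(\ts_l)$ for a polynomial $\phi$ of degree at most $j$. We have
$|\phi(\ts_l)|\leq N_l(v)$ and $\phi(\ts_0)=v_x=\psi(\ts_0)$. Now (\ref{eq:dual})
forces $\phi(\ts_{l_m})=\psi(\ts_{l_m})$ for all $m$, so $\phi=\psi$. Thus on each
sphere the mean of $v$ has modulus $N_l(v)$. For $p>1$, strict convexity shows that
$v$ is constant on each sphere. Finally, for $p=2$ the restriction of
(\ref{eq:ratio}) to the radial vectors is the Rayleigh quotient of $G$.
\end{proof}

\noindent
Line (\ref{eq:van}) says that the least angle between $P_j$ and
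$E^*_0V+\cdots+E^*_iV$ is positive. For $\Gamma$ in $\mathcal C$,
Corollary \ref{cor:conc} gives this angle exactly. It depends only on the
intersection numbers and the ordering.

\section{Two counterexamples}

In this section we show that for no value of $p$ does Theorem \ref{thm:dom} extend
to all $Q$-polynomial distance-regular graphs.

\begin{example}\label{ex:had}\rm
Let $H$ be a Hadamard matrix of order $n\geq4$ whose first row is all ones.
Let $e_1,\ldots,e_n$ be the unit coordinate vectors and $f_1,\ldots,f_n$ the
columns of $n^{-1/2}H$. The Hadamard graph has vertices $\pm e_a,\pm f_a$, two of
them being adjacent if their inner product is $n^{-1/2}$. It has diameter $4$, and
a $Q$-polynomial ordering in which $E_1V$ consists of the linear functions.
The $\ts_l$ are proportional to $1,n^{-1/2},0,-n^{-1/2},-1$, so they decrease.

Take $x=e_1$. Then $\Gamma_2(x)=\{\pm e_a:a>1\}$, $\Gamma_3(x)=\{-f_1,\ldots,-f_n\}$
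and $\Gamma_4(x)=\{-e_1\}$. For $v\in P_1$ with $N_4(v)=0$, either
(\ref{eq:sharp}) or Theorem \ref{thm:dom} with $i=2$ would give
$N_2(v)\leq(1-n^{-1/2})^{-1}N_3(v)\leq2N_3(v)$. But
\[
\begin{array}{llll}
v_z=\langle z,e_2\rangle: & N_2(v)=(n-1)^{-1/p}, & N_3(v)=n^{-1/2}, & N_4(v)=0;\\[2pt]
v_z=\langle z,f_1-f_2\rangle: & N_2(v)\geq n^{-1/2}, & N_3(v)=(2/n)^{1/p}, & N_4(v)=0.
\end{array}
\]
As $n$ grows, $N_2(v)/N_3(v)$ is unbounded for the first vector if $p>2$, and for
the second if $p<2$. In particular the condition $h+l_j\leq D$ cannot be dropped
from Theorem \ref{thm:sharp}(i) when $p\neq2$.
\end{example}

\begin{example}\rm
Let $\Gamma$ be the heptagon on $\Z/7\Z$, with the $Q$-polynomial ordering
$\theta_a=2\cos(4\pi a/7)$. Take $x=0$, $i=j=1$, $p=2$, and put $c=\cos(4\pi/7)$.
For $v_z=\sin(4\pi z/7)$ the ratio (\ref{eq:ratio}) is $4(1-c^2)/7>0.54$. For a
radial vector in $P_1$ it is at most the largest eigenvalue of
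\[
G=\frac17\begin{pmatrix}3&\sqrt2(1+2c)\\ \sqrt2(1+2c)&2+4c^2\end{pmatrix},
\]
which is less than $0.5$. So Corollary \ref{cor:conc} and Theorem \ref{thm:dom}
fail for this ordering.
\end{example}

\section{An application}

The {\it dual width} of a nonzero $v\in V$ is the least $g$ with $v\in P_g$
\cite{wdw}. By \cite[Theorem 8.3]{ds}, for each $x$ the support of $v$ contains a
vertex at distance at least $D-g$ from $x$. In this section we show that $v$ is
not too small at some such vertex, and we locate such vertices when $\Gamma$ has
classical parameters.

\begin{theorem}
In the setting of Definition \ref{setup}, let $0\neq v\in V$ have dual width $g$.
\begin{enumerate}
\item[\rm(i)] There is $z\in X$ with $\partial(x,z)\geq D-g$ and
$|v_z|\geq(2\kappa)^{-3D^2/2}\max_{y\in X}|v_y|$.
\item[\rm(ii)] Suppose $\Gamma$ is as in Definition \ref{def:C}(a). For every $y$ in
the support of $v$ there is $z$ in the support of $v$ such that
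$\partial(x,z)\geq D-g$ and $y$ lies on a geodesic from $x$ to $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) This is trivial for $g=D$. Otherwise apply Theorem \ref{thm:gen} with
$p=\infty$, $j=g$ and $i=D-g-1$.

\noindent
(ii) Put $h=\partial(x,y)$. If $h\geq D-g$ take $z=y$. Otherwise apply
(\ref{eq:recon}) with $j=g$ and the radii $D-g,\ldots,D$. Since $v_y\neq0$, we have
$v^-_l(y)\neq0$ for some $l\geq D-g$. So the support of $v$ meets
$\Gamma_l(x)\cap\Gamma_{l-h}(y)$.
\end{proof}

\section{Directions for further research}

We end with two questions that we were unable to settle.

\begin{problem}\rm
Assume $p=2$ and $\ts_0>\cdots>\ts_D$. Does (\ref{eq:sharp}) hold without the
condition $h+l_j\leq D$? Neither example in Section 8 rules this out. A positive
answer would extend Theorem \ref{thm:dom} and Corollary \ref{cor:conc} to this
case, with the same proofs.
\end{problem}

\begin{problem}\rm
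Can the exponent $3D^2/2$ in Theorem \ref{thm:gen} be replaced by a constant
multiple of $D$? For $\Gamma$ in $\mathcal C$, Theorem \ref{thm:sharp} allows the
exponent $j$.
\end{problem}

\end{document}
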